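\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\Sdg}{\mathbf{S}_{\mathrm{dg}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Brace actions, Leavitt algebras and Keller's conjecture]{Brace actions, Leavitt algebras and Keller's conjecture: a short proof of the Chen--Li--Wang theorem}
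\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finite quiver without sinks, Chen, Li and Wang showed that three $B_\infty$-algebras are isomorphic in the homotopy category: the singular Hochschild cochain complex of the radical square zero algebra, the Hochschild cochain complex of the Leavitt path algebra, and that of the dg singularity category. We give a short proof. The singular complex acts on a matrix algebra over a classical Leavitt algebra, which is a dg model of the singularity category. Every such action yields a $B_\infty$-morphism, and a computation with derivations shows that this one is a quasi-isomorphism.

The same argument gives the weak form of Keller's conjecture for every finite dimensional algebra whose semisimple quotient is separable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The background}

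Let $\Lambda$ be a finite dimensional algebra over a field $\Bbbk$, and write $\Lambda_0=\Lambda/\rad\,\Lambda$. Dividing the bounded derived category of finite dimensional left $\Lambda$-modules by the perfect complexes gives the \emph{singularity category} $\mathbf D_{\sg}(\Lambda)$ of \cite{Buc, Orl}. The corresponding dg quotient is the \emph{dg singularity category} $\Sdg(\Lambda)$.

Two $B_\infty$-algebras are attached to this situation. One is the Hochschild cochain complex $C^*(\Sdg(\Lambda),\Sdg(\Lambda))$. The other is Wang's \emph{left singular Hochschild cochain complex} $\overline C^*_{\sg,L}(\Lambda^{\op},\Lambda^{\op})$ \cite{Wan}. Its cohomology $\HH^*_{\sg}(\Lambda^{\op},\Lambda^{\op})$ is the graded endomorphism algebra of the diagonal bimodule in the singularity category of bimodules. For separable $\Lambda_0$, Keller \cite{Kel18} constructed an isomorphism between the two cohomology algebras, and conjectured that it lifts to the homotopy category $\Ho(B_\infty)$ of $B_\infty$-algebras. The \emph{weak form} of the conjecture asks only that the two complexes be isomorphic in $\Ho(B_\infty)$.

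Chen, Li and Wang \cite{CLW} established the weak form for radical square zero quiver algebras, by comparing both complexes with the Hochschild cochain complex of a Leavitt path algebra. The link between these algebras and singularity categories goes back to \cite{Smi, CY}. Recently Xi and Zhang \cite{XZ} proved the conjecture for all split algebras, including the compatibility with Keller's isomorphism. Their work builds on the constructions of \cite{CLW}.

\subsection{The main results}

Our purpose is to give a short proof of the following theorem, which is \cite[Theorem~1.3]{CLW}. Here $J$ is the arrow ideal of $\Bbbk Q$, and the Leavitt path algebra $L(Q)$ carries its usual grading and the zero differential.

\begin{thm}[= Theorem \ref{thm:main}]\label{intro:main}
Let $Q$ be a finite quiver without sinks, and let $\Lambda=\Bbbk Q/J^2$. In $\Ho(B_\infty)$ one has isomorphisms
\[
\overline C^*_{\sg,L}(\Lambda^{\op},\Lambda^{\op})\xrightarrow{\ \Upsilon\ } C^*(L(Q),L(Q))\xrightarrow{\ \Delta\ } C^*(\Sdg(\Lambda),\Sdg(\Lambda)).
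\]
Hence the cohomologies of these complexes are isomorphic Gerstenhaber algebras.
\end{thm}

In \cite{CLW}, the construction of $\Upsilon$ first passes to a relative singular complex. All its brace operations are rewritten in terms of parallel paths, and then in terms of monomials in $L(Q)$. A morphism is obtained by homotopy transfer along an explicit deformation retract, and its components are computed recursively. The construction of $\Delta$ rests on acyclic complexes of injective modules \cite{Kra} and on the injective Leavitt complex \cite{Li}.

None of these steps is needed here. Let $\cL$ be the Leavitt algebra of the quiver with one vertex and $\dim\Lambda-1$ loops. As a graded algebra, the (right-handed) singular complex is simply $B=\cL\otimes\Lambda$. We compare it with the matrix algebra
\[
A=\cL\otimes\End_\Bbbk(\Lambda_0),
\]
which has a differential making it a dg endomorphism algebra of the generator $\Lambda_0$ of $\mathbf D_{\sg}(\Lambda)$. The comparison has three steps.
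\begin{enumerate}
\item An action of a brace algebra $B$ on a dg algebra $A$ is a single twisting element. Reading its two variables in the other order gives a $B_\infty$-morphism $B^{\opp}\to C^*(A,A)$.
\item The braces of $B$ act on the factor $\cL$ alone, so they act on $A$. The Leavitt relations force this once we know the braces of cochains with at most one input. The general formula for the braces is never used.
\item Modulo an acyclic complex, the linear part of the morphism identifies $B$ with the complex formed by $A$ and its derivations. An induction on the length of a $\Lambda$-bimodule shows that this complex computes $\HH^*(A,A)$.
\end{enumerate}
The quiver $Q$ plays no role in these steps, so they prove more.

\begin{thm}[= Theorem \ref{thm:general}]\label{intro:general}
The weak form of Keller's conjecture holds for every finite dimensional algebra $\Lambda$ such that $\Lambda_0$ is separable over $\Bbbk$.
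\end{thm}

For split algebras this is contained in \cite{XZ}; we know of no reference for the non-split case. As in \cite{CLW}, and unlike in \cite{XZ}, the induced map on cohomology is not compared with Keller's.

Several ingredients come from earlier work. The formula for our morphism has the same shape as the one which \cite{CLW} extracts from homotopy transfer. Deducing its multiplicativity from the pre-Jacobi identity, and exchanging left and right by an antipode, are also ideas of \cite{CLW}. The dg models in Section~\ref{sec:models} are those of Chen and Wang \cite{CW1, CW2}. We prove what we need from these sources. Apart from textbook facts, only three results are quoted: Drinfeld's description of the homotopy category of a dg quotient, Keller's Morita invariance of Hochschild cochains (Theorem~\ref{thm:Keller}), and Wang's construction of the $B_\infty$-structure occurring in the statement (Theorem~\ref{thm:Wang}).

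\subsection{The structure of the paper}

Section~\ref{sec:brace} contains step (1). Section~\ref{sec:models} treats the dg algebras $A$ and $L(Q)$ by one argument. Steps (2) and (3) are carried out in Sections~\ref{sec:singular} and \ref{sec:qis}, and the theorems are deduced in Section~\ref{sec:main}.

Undecorated $\otimes$ and $\Hom$ refer to $\Bbbk$. Gradings are cohomological, the suspension $s$ has degree $-1$, and the Koszul sign rule is in force. Commutators and derivations are graded, and $\ad_w=[w,-]$.

\section{Brace $B_\infty$-algebras and their actions}\label{sec:brace}

In this section, we express the brace axioms through twisting elements and turn an action into a $B_\infty$-morphism.

\subsection{Twisting elements and $B_\infty$-algebras}

An element $\theta$ of degree one in a dg algebra is \emph{twisting} if $d\theta=\theta^2$. Then $d-\ad_\theta$ is again a differential, said to be \emph{twisted by} $\theta$. Expanding the square shows that
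\begin{equation}\label{eq:twist}
\theta'\text{ is twisting for }d-\ad_\theta\iff\theta+\theta'\text{ is twisting for }d.
\end{equation}

For a graded space $B$, let $T^c(sB)=\bigoplus_{k\geq0}(sB)^{\otimes k}$ be the tensor coalgebra, with counit $\epsilon$. Let $t_B\colon T^c(sB)\to B$ send $sb$ to $b$ and vanish in tensor lengths $k\neq1$. A morphism from a conilpotent coalgebra to $T^c(sB)$ is determined by its composite with $t_B$.

If $B$ is a dg algebra, the \emph{bar differential} is the coderivation of $T^c(sB)$ for which $t_B$ is twisting in the convolution dg algebra $\Hom(T^c(sB),B)$. The rule $F\mapsto t_BF$ identifies morphisms $G\to T^c(sB)$ of conilpotent dg coalgebras with twisting elements of $\Hom(G,B)$ that vanish at $1$; see \cite[Chapter~2]{LV}.

For a homomorphism $\rho\colon B\to A$ of dg algebras, the Hochschild cochain algebra $C^*(B,A)$ is the convolution algebra $\Hom(T^c(sB),A)$ with its differential twisted by $\rho t_B$. We denote the twisted differential by $\delta$. The resulting signs are those of \cite[Subsection~6.1]{CLW}.

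A \emph{$B_\infty$-algebra} \cite[Subsection~5.2]{GJ} is a graded space $B$ with a dg bialgebra structure on the coalgebra $H=T^c(sB)$, whose unit is $1\in\Bbbk$. Reversing the product of $H$ gives the \emph{opposite} $B^{\opp}$. A \emph{$B_\infty$-morphism} is a morphism of these dg bialgebras. Its restriction to primitive elements gives a cochain map, the \emph{linear part}, and it is a \emph{$B_\infty$-quasi-isomorphism} if the linear part is a quasi-isomorphism. Inverting these morphisms gives $\Ho(B_\infty)$.

A \emph{brace $B_\infty$-algebra} is a $B_\infty$-algebra for which the differential of $H$ is the bar differential of a dg algebra structure on $B$, and $t_B(hh')=0$ whenever $h$ has tensor length at least two. Its braces are $b\{h\}=t_B(sb\cdot h)$, written $b\{b_1,\dots,b_k\}$ when $h=sb_1\otimes\dots\otimes sb_k$. Thus
\begin{equation}\label{eq:product}
t_B(hh')=\epsilon(h)\,t_B(h')+t_B(h)\{h'\}\qquad(h,h'\in H).
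\end{equation}
In this notation the usual brace identities \cite{GV} read as follows. We have $b\{1\}=b$ and the pre-Jacobi identity $b\{hh'\}=b\{h\}\{h'\}$. Distributivity and the higher homotopy identity say that
\[
\lambda\colon B\longrightarrow C^*(B,B),\qquad\lambda(b)(h)=b\{h\},
\]
respects products and differentials, respectively.

The basic example is $C^*(A,A)$ for a dg algebra $A$. There $f\{f_1,\dots,f_k\}$ is the sum of all order-preserving insertions of $sf_1,\dots,sf_k$ into distinct inputs of $f$.

\subsection{Actions}

Actions of $B_\infty$-algebras on associative algebras are a known device; see for example \cite{Bor}. The following version copies the identities above.

\begin{defn}\label{defn:action}
An \emph{action} of a brace $B_\infty$-algebra $B$ on a dg algebra $A$ consists of dg algebra homomorphisms $\rho\colon B\to A$ and $\lambda\colon A\to C^*(B,A)$ such that, writing $a\{h\}=\lambda(a)(h)$, we have
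\[
a\{1\}=a,\qquad a\{hh'\}=a\{h\}\{h'\},\qquad\rho(b)\{h\}=\rho(b\{h\}).
\]
\end{defn}

\begin{prop}\label{prop:action}
An action gives a $B_\infty$-morphism $\Phi\colon B^{\opp}\to C^*(A,A)$. Its linear part sends $b$ to the cochain
\begin{equation}\label{eq:linear}
1\longmapsto\rho(b),\qquad sa\longmapsto(-1)^{(|a|-1)(|b|-1)}a\{b\},
\end{equation}
which vanishes in tensor lengths at least two.
\end{prop}

\begin{proof}
Set $G=T^c(sA)$ and $C=C^*(A,A)$. We have isomorphisms of convolution dg algebras
\[
\Hom(G,\Hom(H,A))\simeq\Hom(G\otimes H,A)\simeq\Hom(H,\Hom(G,A)).
\]
Twisting by $\epsilon\otimes\rho t_B$ turns the left one into $\Hom(G,C^*(B,A))$, and twisting by $t_A\otimes\epsilon$ turns the right one into $\Hom(H,C)$. Since $\lambda$ is a dg algebra homomorphism, $\lambda t_A$ is twisting in $\Hom(G,C^*(B,A))$. By \eqref{eq:twist},
\[
\Theta(z\otimes h)=\epsilon(z)\,\rho t_B(h)+t_A(z)\{h\}
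\]
is twisting in $\Hom(G\otimes H,A)$. By \eqref{eq:twist} again, $\Theta-t_A\otimes\epsilon$ is a twisting element $\varphi$ of $\Hom(H,C)$. Explicitly,
\[
\varphi(1)=0,\qquad\varphi(h)(z)=(-1)^{|h||z|}\,\Theta(z\otimes h)\quad\text{for }h\in\ker\epsilon.
\]
Let $\Phi\colon H\to T^c(sC)$ be the dg coalgebra morphism with $t_C\Phi=\varphi$. Its linear part is \eqref{eq:linear}.

It remains to show that $\Phi(h')\Phi(h)=(-1)^{|h||h'|}\Phi(hh')$. Both sides are coalgebra morphisms in $h'\otimes h$, so it suffices to compare them after applying $t_C$. We may assume that $h,h'\in\ker\epsilon$. By \eqref{eq:product} and Definition~\ref{defn:action},
\[
\Theta(z\otimes h)\{h'\}=\Theta(z\otimes hh').
\]
The cochain $\varphi(h')$ has no component with two or more inputs. Hence \eqref{eq:product} for $C$ gives $t_C(\Phi(h')\Phi(h))=\varphi(h')\circ s\varphi(h)$. The value of this cochain at $z$ is
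\[
(-1)^{|h||z|+|h'|(|z|+|h|)}\,\Theta(z\otimes h)\{h'\}=(-1)^{|h||h'|}\varphi(hh')(z).\qedhere
\]
\end{proof}

\subsection{Mirror images}\label{subsec:mirror}

Let $B'$ be a brace $B_\infty$-algebra and $T\colon B'\to B$ an isomorphism of graded spaces. Define $O\colon T^c(sB')\to T^c(sB)$ by
\[
O(sb_1\otimes\dots\otimes sb_k)=\pm(-1)^k\,sTb_k\otimes\dots\otimes sTb_1,
\]
where $\pm$ is the Koszul sign. This is an anti-isomorphism of coalgebras. Transporting the differential and the product along $O$ therefore makes $B$ a $B_\infty$-algebra, the \emph{mirror image} of $B'$. Since $t_BO=-Tt_{B'}$, it is a brace $B_\infty$-algebra, with
\[
dT=Td,\qquad T(b)T(a)=(-1)^{|a||b|}T(ab),\qquad T(a)\{Oh\}=T(a\{h\}).
\]
The next argument is that of \cite[Theorem~1.1]{CLW}.

\begin{lem}\label{lem:mirror}
There is a $B_\infty$-quasi-isomorphism $B'\to B^{\opp}$.
\end{lem}

\begin{proof}
As $H=T^c(sB)$ is conilpotent, $\one_H$ has a convolution inverse $S$, the antipode. The inverse of a cocycle is a cocycle, so $S$ is a cochain map. Like every antipode, it reverses products and coproducts and is $-1$ on primitive elements. Hence $SO$ is a $B_\infty$-morphism $B'\to B^{\opp}$ with linear part $T$.
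\end{proof}

\section{The dg singularity category and Leavitt algebras}\label{sec:models}

In this section, we attach to each semisimple subalgebra $K\subseteq\Lambda$ a dg algebra $A_K$ that is Morita equivalent to $\Sdg(\Lambda)$. We then identify it in two cases.

\subsection{The Vogel dg category}

Let $\mathcal P$ be the dg category of bounded above complexes of finitely generated projective $\Lambda$-modules with bounded cohomology, and $\mathcal P^b$ its full subcategory of bounded complexes. Projective resolutions identify $\mathcal P$ with the bounded dg derived category up to quasi-equivalence, so we may take $\Sdg(\Lambda)=\mathcal P/\mathcal P^b$. This quotient is formed by freely adjoining a contracting homotopy for each object of $\mathcal P^b$. By \cite[Theorem~3.4]{Dri}, it is pretriangulated and its homotopy category is the Verdier quotient $H^0(\mathcal P)/H^0(\mathcal P^b)=\mathbf D_{\sg}(\Lambda)$.

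The maps with finitely many nonzero components form a dg ideal of $\mathcal P$. The factor category $\mathcal V$ is the \emph{Vogel dg category} of \cite{CW2}. For $P'\in\mathcal P$, let $\pi_p\colon P'\to P'_{[p]}$ be the projection onto the brutal truncation in degrees $\leq-p$. Then
\begin{equation}\label{eq:Vogel}
\mathcal V(P,P')=\varinjlim_p\Hom_\Lambda(P,P'_{[p]}).
\end{equation}

\begin{lem}\label{lem:Vogel}
There is a quasi-equivalence $\Sdg(\Lambda)\to\mathcal V$.
\end{lem}

\begin{proof}
The identity of a bounded complex is zero in $\mathcal V$. Thus $\mathcal P\to\mathcal V$ extends to $\Sdg(\Lambda)$ by sending the adjoined homotopies to zero. Consider
\[
\varinjlim_pH^0\Hom_\Lambda(P,P'_{[p]})\longrightarrow\Hom_{\mathbf D_{\sg}(\Lambda)}(P,P')\longrightarrow H^0\mathcal V(P,P'),
\]
where the first map is $f\mapsto\pi_p^{-1}f$. The composite is bijective by \eqref{eq:Vogel}.

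Any element of the middle term is a fraction $\sigma^{-1}f$, where $\sigma$ lies in an exact triangle $X\to P'\xrightarrow{\sigma}P''\to\Sigma X$ with $X\in\mathcal P^b$. For large $p$ the composite $X\to P'\to P'_{[p]}$ vanishes. Then $\pi_p=g\sigma$ in $H^0(\mathcal P)$ for some $g$, and $\sigma^{-1}f=\pi_p^{-1}gf$. So the first map is surjective, and both maps are bijective. Shifting $P'$ gives the other degrees.
\end{proof}

\subsection{A dg algebra from the bar resolution}

Let $K\subseteq\Lambda$ be a unital semisimple subalgebra. In this subsection, tensor products are taken over $K$. Set $V=s(\Lambda/K)$ and $M_p=V^{\otimes p}\otimes\Lambda_0$, which lies in degree $-p$. Starting from $M_0=\Lambda_0$, we make each $M_p$ a $\Lambda$-module through the exact sequences
\[
0\longrightarrow M_{p+1}\longrightarrow\Lambda\otimes M_p\longrightarrow M_p\longrightarrow0,
\]
whose maps are $s\bar a\otimes z\mapsto a\otimes z-1\otimes az$ and the action. Splicing them gives the normalized bar resolution $P\in\mathcal P$ of $\Lambda_0$, with $P^{-p}=\Lambda\otimes M_p$. For $r\geq1$ and $z\in M_m$, its differential has the form
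\begin{equation}\label{eq:bar}
d(a_0\otimes s\bar a_1\otimes\dots\otimes s\bar a_r\otimes z)=c\otimes z+(-1)^r a_0\otimes s\bar a_1\otimes\dots\otimes s\bar a_{r-1}\otimes a_rz,
\end{equation}
where $c$, the alternating sum of the first $r$ faces, depends only on $a_0,\dots,a_r$.

The complex $\Hom_\Lambda(P,M_p)=\bigoplus_{m\geq0}\Hom_K(M_m,M_p)$ has the differential
\begin{equation}\label{eq:df}
(df)(s\bar a\otimes z)=(-1)^{|f|+1}\bigl(af(z)-f(az)\bigr).
\end{equation}
Define
\[
A_K=\varinjlim_p\ \bigoplus_{m\geq0}\Hom_K(M_m,M_p),
\]
the colimit being taken along $f\mapsto\one_V\otimes f$. Any two homogeneous elements have composable representatives, and composition makes $A_K$ a graded algebra. It is the endomorphism algebra of $\Lambda_0$ in the singular Yoneda dg category of \cite{CW1}.

\begin{prop}\label{prop:model}
Formula \eqref{eq:df} makes $A_K$ a dg algebra, and there is a quasi-isomorphism of dg algebras $A_K\to\mathcal V(P,P)$.
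\end{prop}

\begin{proof}
For $f\colon M_m\to M_p$, let $\widetilde f\colon P\to P_{[p]}$ be $\one_\Lambda\otimes\one_V^{\otimes r}\otimes f$ on $P^{-m-r}$ for $r\geq0$, and zero elsewhere. We claim that $[d,\widetilde f\,]=\widetilde{df}$. Both sides vanish on $P^{-i}$ for $i\leq m$. On the element in \eqref{eq:bar}, the terms containing $c$ cancel, and both sides give
\[
(-1)^{(|f|+1)r}\,a_0\otimes s\bar a_1\otimes\dots\otimes s\bar a_{r-1}\otimes\bigl(a_rf(z)-f(a_rz)\bigr).
\]
Thus $f\mapsto\widetilde f$ is a cochain map $\Hom_\Lambda(P,M_p)\to\Hom_\Lambda(P,P_{[p]})$. It is a section of the quasi-isomorphism induced by the resolution $P_{[p]}\to M_p$, so it is an injective quasi-isomorphism.

These maps intertwine $f\mapsto\one_V\otimes f$ with the projections $P_{[p]}\to P_{[p+1]}$. In particular, $f\mapsto\one_V\otimes f$ is a cochain map. By \eqref{eq:Vogel}, the colimit is an injective quasi-isomorphism $A_K\to\mathcal V(P,P)$. It preserves composition, so it identifies $A_K$ with a dg subalgebra.
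\end{proof}

\begin{thm}[{\cite[Theorem~4.6]{Kel03}}]\label{thm:Keller}
If a dg functor $\mathcal A\to\mathcal B$ between small dg categories induces an equivalence of their derived categories, then $C^*(\mathcal A,\mathcal A)\simeq C^*(\mathcal B,\mathcal B)$ in $\Ho(B_\infty)$.
\end{thm}

\begin{cor}\label{cor:model}
We have $C^*(A_K,A_K)\simeq C^*(\Sdg(\Lambda),\Sdg(\Lambda))$ in $\Ho(B_\infty)$.
\end{cor}

\begin{proof}
Every simple module is a summand of $\Lambda_0$, so $P$ generates $\mathbf D_{\sg}(\Lambda)$ as a thick subcategory. By Lemma~\ref{lem:Vogel} and Proposition~\ref{prop:model}, both dg functors $A_K\to\mathcal V\leftarrow\Sdg(\Lambda)$ therefore induce equivalences of derived categories.
\end{proof}

\subsection{Leavitt path algebras}

Let $Q$ be a finite quiver without sinks, with source and target maps $\mathsf s$ and $\mathsf t$. Paths are composed from right to left. The \emph{Leavitt path algebra} $L(Q)$ is obtained from $\Bbbk Q$ by adjoining a reversed arrow $\alpha^*$ for each arrow $\alpha$, subject to
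\[
\alpha\beta^*=\delta_{\alpha\beta}\,e_{\mathsf t(\alpha)},\qquad\sum_{\mathsf s(\alpha)=i}\alpha^*\alpha=e_i.
\]
It is graded by $|\alpha|=1$ and $|\alpha^*|=-1$.

\begin{lem}\label{lem:Leavitt}
Set $E=\Bbbk Q_0$ and $V=s(\Bbbk Q_1)$. There is an isomorphism of graded algebras
\[
L(Q)\simeq\varinjlim_p\ \bigoplus_{m\geq0}\Hom_E(V^{\otimes_Em},V^{\otimes_Ep}),
\]
where the maps are left $E$-linear and the colimit is taken along $f\mapsto\one_V\otimes_Ef$.
\end{lem}

\begin{proof}
Send $e_i$ to the projection of $E$ onto $\Bbbk e_i$. Send $\alpha$ to the map $V\to E$, $s\beta\mapsto\delta_{\alpha\beta}e_{\mathsf t(\alpha)}$, and $\alpha^*$ to the map $E\to V$, $1\mapsto s\alpha$. The defining relations hold for these maps.

For paths $\gamma,\eta$ with the same target, $\gamma^*\eta$ is sent, up to sign, to the matrix unit taking $\eta$ to $\gamma$. Those with $\gamma$ of length $p$ form a basis of the $p$-th term of the colimit. This term embeds in the colimit because $Q$ has no sinks. By the defining relations, each element of $L(Q)$ is a combination of monomials $\gamma^*\eta$ in which all the $\gamma$ have the same length. Hence the homomorphism is bijective.
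\end{proof}

\begin{cor}\label{cor:Leavitt}
If $\Lambda=\Bbbk Q/J^2$, then $A_E\simeq L(Q)$ as dg algebras.
\end{cor}

\begin{proof}
Here $\Lambda_0=E$ and $\Lambda/E=\Bbbk Q_1$, so Lemma~\ref{lem:Leavitt} identifies the graded algebras. By induction on $p$, the arrows act as zero on $M_p$. Hence \eqref{eq:df} vanishes.
\end{proof}

\section{The singular Hochschild cochain complex and its action}\label{sec:singular}

In this section and the next, $\Lambda$ is any finite dimensional algebra of dimension $n+1\geq2$, and $K=\Bbbk$. Thus $V=s(\Lambda/\Bbbk)$. We let the singular Hochschild cochain complex act on $A=A_\Bbbk$.

\subsection{The classical Leavitt algebra}

Fix a basis $a_0=1,a_1,\dots,a_n$ of $\Lambda$, and set
\[
\cL=\varinjlim_p\ \bigoplus_{m\geq0}\Hom(V^{\otimes m},V^{\otimes p}),\qquad R=\End_\Bbbk(\Lambda_0).
\]
Then $A=\cL\otimes R$ as a graded algebra, and we regard $\cL$ and $R$ as subalgebras of $A$. For $1\leq i\leq n$, define $x_i\colon V\to\Bbbk$ and $y_i\colon\Bbbk\to V$ by $x_i(s\bar a_j)=\delta_{ij}$ and $y_i(1)=s\bar a_i$. Their degrees are $1$ and $-1$. By Lemma~\ref{lem:Leavitt} for the quiver with one vertex and $n$ loops, they generate $\cL$ with the defining relations
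\begin{equation}\label{eq:relations}
x_iy_j=\delta_{ij},\qquad\sum_iy_ix_i=1.
\end{equation}

\begin{lem}\label{lem:derivation}
Let $U$ be a graded $\cL$-bimodule and $u_1,\dots,u_n\in U^{e+1}$. There is a unique derivation $\xi\colon\cL\to U$ of degree $e$ with $\xi(x_i)=u_i$ for all $i$.
\end{lem}

\begin{proof}
The first relation requires $u_iy_j+(-1)^ex_i\xi(y_j)=0$ for all $i,j$. By \eqref{eq:relations}, the unique solution is $\xi(y_j)=-(-1)^e\sum_iy_iu_iy_j$. It satisfies $\sum_j\bigl(\xi(y_j)x_j+(-1)^ey_ju_j\bigr)=0$, which is what the second relation requires.
\end{proof}

\subsection{The singular Hochschild cochain complex}

The complex $\overline C^*_{\sg,L}(\Lambda^{\op},\Lambda^{\op})$ is the colimit of the spaces $\bigoplus_m\Hom(V^{\otimes m},\Lambda^{\op}\otimes V^{\otimes p})$ along $f\mapsto f\otimes\one_V$. Since we use left modules, it is convenient to read all tensors backwards. Let $T$ reverse the order of the inputs and of the outputs, with the total sign $(-1)^{m(m+1)/2+p(p+1)/2}$. Its target is
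\[
B=\varinjlim_p\ \bigoplus_{m\geq0}\Hom(V^{\otimes m},V^{\otimes p}\otimes\Lambda)=\cL\otimes\Lambda.
\]

\begin{thm}[{\cite[Theorem~5.1]{Wan}}]\label{thm:Wang}
With Wang's cup product and braces, $\overline C^*_{\sg,L}(\Lambda^{\op},\Lambda^{\op})$ is a brace $B_\infty$-algebra.
\end{thm}

We give $B$ the mirror structure of Subsection~\ref{subsec:mirror}. This is the right singular Hochschild cochain complex, whose operations are written out in \cite[Section~8]{CLW}; we keep the conventions used there. Only the following parts of the definition are needed.
\begin{enumerate}
\item[(W1)] On the term $p=0$, the differential is that of the normalized Hochschild cochain complex of $\Lambda$.
\item[(W2)] The cup product composes the $V$-parts and multiplies the outputs in $\Lambda$. That is, it is the product of the algebra $\cL\otimes\Lambda$.
\item[(W3)] For $a\in\Lambda$, $f\in\Hom(V,\Lambda)$ and $g\in\cL$, we have
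\[
f\{g\otimes a\}=g\otimes f(s\bar a).
\]
Moreover, $a\{b_1,\dots,b_k\}=0$ for $k\geq1$, and $f\{b_1,\dots,b_k\}=0$ for $k\geq2$.
\end{enumerate}
To read off (W3), recall that $b\{b_1,\dots,b_k\}$ is a sum over the ways of attaching the $b_i$ to distinct inputs of $b$, or next to its outputs in $V$. The cochain $a$ offers no such place. The cochain $f$ offers exactly one, its input, which receives the $\Lambda$-output of $b_1$.

Write $a_ia_j=\sum_{l=0}^nc_{ij}^la_l$ for $1\leq i,j\leq n$. Let $\partial$ be the derivation of $\cL$ of degree one with $\partial x_l=\sum_{i,j}c^l_{ij}x_ix_j$. On tensor products it acts through the first factor. Setting
\[
\tau=\sum_{i=1}^nx_i\otimes a_i\in B,\qquad\omega=\sum_{i,j}c^0_{ij}x_ix_j\in\cL,
\]
we obtain
\begin{equation}\label{eq:MC}
\partial\tau=\tau^2-\omega.
\end{equation}
This is the equation of a curved twisting cochain, familiar from Koszul duality \cite{Pos}. The left action $\Lambda\to R$ induces a homomorphism of graded algebras $\rho\colon B\to A$. We also write $\tau$ for $\rho(\tau)$.

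\begin{lem}\label{lem:differential}
On both $B$ and $A$, the differential is $d=\partial-\ad_\tau$. In particular, $\rho$ is a homomorphism of dg algebras.
\end{lem}

\begin{proof}
Let $r$ lie in $\Lambda$, respectively in $R$. By (W1), respectively by \eqref{eq:df},
\[
(dr)(s\bar a_i)=ra_i-a_ir,\qquad(dx_l)(s\bar a_i\otimes s\bar a_j)=\delta_{lj}a_i-c^l_{ij}+\delta_{li}a_j.
\]
Since $(x_ix_j)(s\bar a_i\otimes s\bar a_j)=-1$, this says that $dr=-[\tau,r]$ and $dx_l=\partial x_l-[\tau,x_l]$. The two derivations $d$ and $\partial-\ad_\tau$ therefore agree on the second tensor factor and, by Lemma~\ref{lem:derivation}, on $\cL$.
\end{proof}

\subsection{The action}

\begin{prop}\label{prop:B-acts}
We have $g\{h\}\in\cL$ for all $g\in\cL\subseteq B$ and $h\in H=T^c(sB)$. The map $\rho$ and the formula $(g\otimes r)\{h\}=g\{h\}\otimes r$ define an action of $B$ on $A$.
\end{prop}

\begin{proof}
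We identify an element $b$ of $B$ or $A$ with the map $h\mapsto\epsilon(h)b$. Write $t_B=\sum_{i=0}^nt_i\otimes a_i$ with $t_i\in\Hom(H,\cL)$. By (W3), the homomorphism $\lambda\colon B\to C^*(B,B)$ satisfies
\begin{equation}\label{eq:lambda}
\lambda(a)=a\quad(a\in\Lambda),\qquad\lambda(x_i)=x_i+t_i\quad(1\leq i\leq n).
\end{equation}
The element $v=1+\sum_{i=1}^ny_it_i$ is invertible in $\Hom(H,\cL)$ by a geometric series, because $v-1$ vanishes at $1\in H$. Multiplying $\lambda(x_i)\lambda(y_j)=\delta_{ij}$ on the left by $y_i$ and summing over $i$ gives $v\lambda(y_j)=y_j$. Hence
\begin{equation}\label{eq:Cuntz}
\lambda(x_i)=x_iv,\qquad\lambda(y_i)=v^{-1}y_i.
\end{equation}
So $\lambda(\cL)\subseteq\Hom(H,\cL)$, which is the first assertion.

By \eqref{eq:lambda}, the braces of $B$ satisfy $(g\otimes a)\{h\}=g\{h\}\otimes a$. It follows that the stated formula defines an algebra homomorphism $\lambda\colon A\to C^*(B,A)$ satisfying the three identities of Definition~\ref{defn:action}.

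It remains to prove that $\lambda d=\delta\lambda$. The elements on which this holds form a subalgebra of $A$. It contains $\rho(B)\supseteq\cL$, because the identity holds in $B$. Now let $r\in R$. By \eqref{eq:lambda} we have $\lambda(\tau)=\tau+\rho t_B-t_0$, and $t_0$ commutes with $\lambda(r)=r$. Therefore
\[
\lambda(dr)=-[\lambda(\tau),r]=dr-[\rho t_B,r]=\delta\lambda(r).
\]
As $\cL$ and $R$ generate $A$, the proof is complete.
\end{proof}

\begin{rem}
Lemma~\ref{lem:differential} and \eqref{eq:Cuntz} show that (W1)--(W3) determine the whole brace $B_\infty$-structure of $B$. Formula \eqref{eq:Cuntz} is a formal version of Cuntz's description of the endomorphisms of $\mathcal O_n$ by unitaries \cite{Cun}.
\end{rem}

\section{Verifying the quasi-isomorphism}\label{sec:qis}

Propositions~\ref{prop:action} and \ref{prop:B-acts} give a $B_\infty$-morphism $\Phi\colon B^{\opp}\to C^*(A,A)$. In this section, we show that it is a quasi-isomorphism when $\Lambda_0$ is separable. The point is to allow coefficients in an arbitrary dg $A$-bimodule $W$.

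\subsection{The complex of derivations}

Let $\mathrm{Bar}(A)=A\otimes T^c(sA)\otimes A$ be the bar resolution, so that $C^*(A,W)=\Hom_{A\text{-}A}(\mathrm{Bar}(A),W)$. Let $Z$ be its quotient by the subcomplex generated by the terms with at least two factors $sA$. By exactness of the bar complex, $Z$ is the cone of the inclusion $\ker(A\otimes A\to A)\hookrightarrow A\otimes A$, the two-term resolution used in \cite{CQ}. Hence $\mathrm{Bar}(A)\to Z$ is a quasi-isomorphism.

Set $D(W)=\Hom_{A\text{-}A}(Z,W)\subseteq C^*(A,W)$. Its elements of degree $e$ are the pairs $(w,\xi)$, where $w\in W^e$ and $\xi\colon A\to W$ is a derivation of degree $e-1$. Such a pair stands for the cochain $1\mapsto w$, $sa\mapsto\xi(a)$, and
\begin{equation}\label{eq:delta}
\delta(w,\xi)=\bigl(dw,\ [d,\xi]+(-1)^e\ad_w\bigr).
\end{equation}

Let $U=\{u\in W\mid ru=ur\text{ for all }r\in R\}$, a graded $\cL$-bimodule. Since $R$ is a matrix algebra, $W=U\otimes R$. By Lemma~\ref{lem:differential}, the operator $\partial=d+\ad_\tau$ on $W$ satisfies the Leibniz rule with respect to the derivation $\partial$ of $A$. As $\partial R=0$, it preserves $U$ and acts on $U\otimes R$ through the first factor.

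For a finite dimensional $\Lambda$-bimodule $N$, the space $U\otimes N$ is a graded bimodule over $B=\cL\otimes\Lambda$. We equip it with $d=\partial-\ad_\tau$. By \eqref{eq:MC},
\[
d^2=\partial^2-\ad_{\partial\tau}+\ad_{\tau^2}=(\partial^2+\ad_\omega)\otimes\one_N.
\]
For $N=R$ we recover the complex $W$, so $\partial^2+\ad_\omega=0$ on $U$. Thus $N\mapsto U\otimes N$ is an exact functor with values in complexes. In particular, $\Lambda\to R$ induces a cochain map $\rho\colon U\otimes\Lambda\to W$.

The derivations $A\to W$ vanishing on $R$ are exactly the maps $\xi\otimes\one_R$ for derivations $\xi\colon\cL\to U$; we denote them by $\xi$ too. Put $\xi\tau=\sum_{i=1}^n\xi(x_i)\otimes a_i\in U\otimes\Lambda$. By Lemma~\ref{lem:derivation}, each element of $U\otimes\Lambda$ of degree $e$ is uniquely of the form $u+\xi\tau$, with $u\in U^e$ and $|\xi|=e-1$. Define an injective map
\[
\psi_W\colon U\otimes\Lambda\longrightarrow D(W),\qquad u+\xi\tau\longmapsto\bigl(\rho(u+\xi\tau),\ \xi\bigr).
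\]

\begin{lem}\label{lem:psi}
The map $\psi_W$ is a quasi-isomorphism of complexes.
\end{lem}

\begin{proof}
Let $\xi\colon\cL\to U$ be a derivation of degree $e-1$. Applying it to \eqref{eq:MC} gives $(-1)^e\xi(\partial\tau)=-[\tau,\xi\tau]-(-1)^e\xi(\omega)$. Hence, for $u\in U^e$,
\begin{equation}\label{eq:source}
d(u+\xi\tau)=\bigl(\partial u+(-1)^e\xi(\omega)\bigr)+\eta\tau,\qquad\text{where }\eta=[\partial,\xi]+(-1)^e\ad_u.
\end{equation}
On the other hand, $[\ad_\tau,\xi]=(-1)^e\ad_{\rho(\xi\tau)}$ as maps $A\to W$. So for any $w\in W^e$, formula \eqref{eq:delta} becomes
\begin{equation}\label{eq:target}
\delta(w,\xi)=\bigl(dw,\ [\partial,\xi]+(-1)^e\ad_{w-\rho(\xi\tau)}\bigr).
\end{equation}
Taking $w=\rho(u+\xi\tau)$ and comparing with \eqref{eq:source}, we see that $\psi_W$ is a cochain map.

For an arbitrary $z=(w,\xi)\in D(W)$, set $\res(z)=\xi|_R$. If $\res(z)=0$, then by \eqref{eq:target} we have $\res(\delta z)=0$ exactly when $w-\rho(\xi\tau)\in U$. Therefore
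\[
\operatorname{im}\psi_W=\{z\in D(W)\mid\res(z)=0=\res(\delta z)\}.
\]
Suppose now that $z\in D(W)$ and $\delta z\in\operatorname{im}\psi_W$. Every derivation from the matrix algebra $R$ to a bimodule is inner, so $\res(z)=\res(\delta(w',0))$ for some $w'\in W$. Then $z-\delta(w',0)\in\operatorname{im}\psi_W$. This shows that the cokernel of $\psi_W$ is acyclic.
\end{proof}

\subsection{The linear part}

\begin{prop}\label{prop:qis}
If $\Lambda_0$ is separable, then $\Phi\colon B^{\opp}\to C^*(A,A)$ is a $B_\infty$-quasi-isomorphism.
\end{prop}

\begin{proof}
The algebra $\Lambda_0\otimes\Lambda_0^{\op}$ is semisimple, and every simple $\Lambda$-bimodule is a module over it. Since $\Hom(\Lambda_0,\Bbbk)\simeq\Lambda_0$ as right modules, $R\simeq\Lambda_0\otimes\Lambda_0$ is free of rank one over this algebra. Hence every simple $\Lambda$-bimodule is a direct summand of $R$.

Suppose that $W=U\otimes R$ is acyclic. Then $U\otimes N$ is acyclic for every simple $N$, and so for every finite dimensional $N$ by induction on its length. Taking $N=\Lambda$ and using Lemma~\ref{lem:psi}, we find that $D(W)=\Hom_{A\text{-}A}(Z,W)$ is acyclic. This says that $Z$ is homotopically projective. So is $\mathrm{Bar}(A)$, and therefore the quasi-isomorphism $\mathrm{Bar}(A)\to Z$ is a homotopy equivalence. Consequently the inclusion $D(A)\subseteq C^*(A,A)$ is a quasi-isomorphism.

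Finally take $W=A$. Then $U=\cL$, and $U\otimes\Lambda=B$ as a complex by Lemma~\ref{lem:differential}. Let $b=\sum_{i=0}^ng_i\otimes a_i\in B$ be homogeneous. The map $a\mapsto(-1)^{(|a|-1)(|b|-1)}a\{b\}$ in \eqref{eq:linear} is a derivation, because $\lambda$ is multiplicative. It vanishes on $R$, and it sends $x_i$ to $g_i$ by \eqref{eq:lambda}. Hence the linear part of $\Phi$ is the composite of quasi-isomorphisms
\[
B\xrightarrow{\ \psi_A\ }D(A)\subseteq C^*(A,A).\qedhere
\]
\end{proof}

\section{Keller's conjecture and the main results}\label{sec:main}

We now put the pieces together.

\begin{thm}\label{thm:general}
Let $\Lambda$ be a finite dimensional algebra such that $\Lambda_0$ is separable over $\Bbbk$. Then
\[
\overline C^*_{\sg,L}(\Lambda^{\op},\Lambda^{\op})\simeq C^*(\Sdg(\Lambda),\Sdg(\Lambda))\quad\text{in }\Ho(B_\infty).
\]
\end{thm}

\begin{proof}
If $\dim\Lambda\leq1$, both complexes are acyclic. Otherwise, Lemma~\ref{lem:mirror} and Proposition~\ref{prop:qis} give $B_\infty$-quasi-isomorphisms
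\[
\overline C^*_{\sg,L}(\Lambda^{\op},\Lambda^{\op})\longrightarrow B^{\opp}\xrightarrow{\ \Phi\ }C^*(A_\Bbbk,A_\Bbbk),
\]
and we conclude by Corollary~\ref{cor:model} with $K=\Bbbk$.
\end{proof}

\begin{thm}\label{thm:main}
Let $Q$ be a finite quiver without sinks, $\Lambda=\Bbbk Q/J^2$ and $L=L(Q)$. In $\Ho(B_\infty)$ one has isomorphisms
\[
\overline C^*_{\sg,L}(\Lambda^{\op},\Lambda^{\op})\xrightarrow{\ \Upsilon\ }C^*(L,L)\xrightarrow{\ \Delta\ }C^*(\Sdg(\Lambda),\Sdg(\Lambda)).
\]
They induce isomorphisms of Gerstenhaber algebras
\[
\HH^*_{\sg}(\Lambda^{\op},\Lambda^{\op})\simeq\HH^*(L,L)\simeq\HH^*(\Sdg(\Lambda),\Sdg(\Lambda)).
\]
\end{thm}

\begin{proof}
Corollary~\ref{cor:model} with $K=\Bbbk Q_0$, together with Corollary~\ref{cor:Leavitt}, gives $\Delta$. The algebra $\Lambda_0=\Bbbk Q_0$ is separable over any field, so Theorem~\ref{thm:general} applies. Let $\Upsilon$ be the isomorphism of that theorem followed by $\Delta^{-1}$. The last assertion holds because the Gerstenhaber structure on the cohomology of a $B_\infty$-algebra is natural in $B_\infty$-morphisms; see \cite[Subsection~5.2]{GJ}.
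\end{proof}

\begin{rem}
In \cite{CLW}, the weak form of Keller's conjecture is extended to quivers with sinks and to gentle algebras by a separate invariance theorem. These algebras are covered directly by Theorem~\ref{thm:general}, as is every finite dimensional algebra over a perfect field.
\end{rem}

\end{document}
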